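# One smile does not determine a time-homogeneous volatility; generically, two do

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do the call prices of all strikes at one maturity determine a time-independent local volatility? Equivalently, is a time-homogeneous martingale diffusion determined by its law at one fixed time? We show that the answer is no. For every $N$, there are $N$ smooth volatilities, bounded above and away from zero, with identical call prices at the given maturity. Non-uniqueness of the speed measure holds on an open set of laws. In the positive direction, we adapt Kramkov's time-analyticity argument for endogenous completeness. On a bounded interval, the laws at any two prescribed times determine the diffusion globally, for an open dense set of volatilities.

## 1. Introduction

Let $dS_t=\sigma(S_t)S_t\,dW_t$ and $S_0=x_0$. Knowing the call prices $\mathbb E(S_T-K)^+$ for all $K$ is the same as knowing the law of $S_T$. The *inverse problem of option pricing* of Bouchouev and Isakov [BI1] is to recover $\sigma$ from prices at one maturity $T$.

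### Previous results

- Prices at a continuum of maturities determine $\sigma$ (Dupire [D]).
- For one maturity, Bouchouev and Isakov [BI1, BI2] proved uniqueness when $\sigma$ is already known on a subinterval of the strikes.
- Uniqueness holds for the problem linearized at a constant volatility, on a short interval of strikes [BIV, I]. Isakov [I, §2] notes that the known uniqueness conditions for parabolic problems with final data fail for the option pricing problem.
- For other parabolic equations, global uniqueness from one final state is known for large observation times [T] and for a specially designed boundary input [LL]. Here the time and the input are prescribed.
- Ekström, Hobson, Janson and Tysk [EHJT], and Noble [N1], proved that every integrable law is the time-$T$ law of a time-homogeneous generalized martingale diffusion. At an independent exponential time the diffusion is explicit and unique [CHO, N2]. At a deterministic time only existence was obtained; see [N2, §1.1].

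To my knowledge, uniqueness at a deterministic time has remained open both for smooth volatilities and for generalized diffusions. We settle both questions.

### Definitions

Let $B$ be a Brownian motion started at $x_0$, with local times $L^x_s$. A *speed measure* is a Radon measure $m$ on an open interval $I\ni x_0$. Let $\zeta$ be the exit time of $B$ from $I$, and put

$$\Gamma_s=\int L^x_s\,m(dx),\qquad A_t=\inf\{s<\zeta:\Gamma_s>t\}\wedge\zeta,$$

$$X_t=B_{A_t},\qquad u_m(t,x)=\mathbb E L^x_{A_t}.$$

If $m=dx/a(x)^2$, then $dX=a(X)\,dW$ until $X$ is absorbed at $\partial I$. If $m$ has finite support, $X$ is a birth–death chain.

Let $\mathcal P$ be the set of laws $\mu\ne\delta_{x_0}$ with mean $x_0$. Put

$$U_\mu(x)=\int|z-x|\,\mu(dz)-|x_0-x|,\qquad I_\mu=\{U_\mu>0\},\qquad d(\mu,\nu)=\sup|U_\mu-U_\nu|.$$

The interval $I_\mu$ is the interior of the convex hull of $\operatorname{supp}\mu$. The metric $d$ is twice the uniform distance between call prices. It is bounded by the Wasserstein distance $W_1$, and $d$-convergence implies weak convergence.

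A speed measure $m$ on $I_\mu$ *calibrates* $\mu$ at time $T$ if $u_m(T,\cdot)=U_\mu$. By (F1) below, this means that $B$ stopped at $A_T$ is uniformly integrable and $X_T\sim\mu$. In particular, $X$ is then a true martingale on $[0,T]$.

### New results

**Theorem 1.** Let $\alpha<x_0<\beta$, $T>0$ and $k\ge1$. There are $\delta>0$ and a law $\mu^*\in\mathcal P$ on $4k+2$ points, with $I_{\mu^*}=(\alpha,\beta)$, such that every $\mu\in\mathcal P$ with $d(\mu,\mu^*)<\delta$ has at least $3^k$ calibrations at time $T$.

**Theorem 2.** Let $x_0,T>0$ and $N\ge1$. There are distinct $\sigma_1,\dots,\sigma_N\in C^\infty(0,\infty)$, each bounded above and away from zero, such that the solutions of

$$dS_t=\sigma_j(S_t)S_t\,dW_t,\qquad S_0=x_0,$$

all have the same law at time $T$. For $N=3$, this law can be a mixture of six lognormal laws.

Now let $I=(0,1)$ and $\mathcal X=C[0,1]$. For $f\in\mathcal X$, let $X^f$ have speed measure $e^f dx$, so that $dX=e^{-f(X)/2}dW$. Put $\rho(x)=x(1-x)$, and write the density of $X^f_t$ on $(0,1)$ as $\rho\,e^{\Phi_t(f)}$. We show in §6 that $\Phi_t:\mathcal X\to\mathcal X$ is analytic.

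**Theorem 3.** Let $x_0\in(0,1)$.

(a) For every $f$, the derivative $D\Phi_t(f)$ is invertible for all $t$ outside a discrete subset of $(0,\infty)$.

(b) For every $T$, there is an open dense set of $f$ for which the law of $X_T^f$ has finitely many calibrations.

(c) For **every** pair $0<T_1<T_2$, there is an open dense set of $f$ for which $e^fdx$ is the only speed measure calibrating both the law of $X^f_{T_1}$ at $T_1$ and the law of $X^f_{T_2}$ at $T_2$.

(d) For every $T$ and $N$, there is a nonempty open set of $f$ for which the law of $X_T^f$ has at least $N$ calibrations of the form $e^{\tilde f}dx$, $\tilde f\in\mathcal X$.

Thus, on an interval, generic identification requires exactly two maturities. We do not claim that two maturities identify every volatility.

### Method

Kramkov [K], building on [AR] and [KP], proves market completeness by reducing it to the non-degeneracy of a Jacobian. The Jacobian is analytic in time as a Banach-space-valued map, even for rough coefficients. It is non-degenerate at one end of the time interval, and therefore almost everywhere.

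We apply this idea to the Jacobian of the map from volatility to law, with $t=\infty$ as the endpoint. This gives Theorem 3(a). A second continuation in time, back to $t=0$, gives (c).

The argument leaves room for exceptional maturities. An explicit computation shows that the Jacobian can really change sign, and degree theory then yields Theorems 1 and 2. Analytic Fredholm theory was used for a linear inverse source problem in [CY]. Degree theory and discrete approximation were used for existence in [EHJT].

## 2. Preliminaries

We use four standard facts. For (F2) and (F3), see [IM, §4.11] and [KW]. For (F4), see [EHJT, §3].

**(F1)** Suppose a stopping time $\tau$ satisfies $\mathbb EL^x_\tau\le U_\mu(x)$ for all $x$. By Tanaka's formula, each $B_{\tau\wedge s}$ is dominated by $\mu$ in convex order. Hence the stopped process is uniformly integrable, and $\mathbb EL^x_\tau=U_{\operatorname{Law}(B_\tau)}(x)$.

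**(F2)** For $T>0$, the restriction to $I$ of the law of $X_T$ is equivalent to $m$.

**(F3)** If $m$ has full support in $I$, then $X$ has a positive symmetric transition density $q(t,x,y)$ with respect to $m$. Write $q(t,x)=q(t,x_0,x)$. All $\partial_t^jq$ are continuous for $t>0$, and $\frac12\partial_x^2\partial_t^jq=m\,\partial_t^{j+1}q$ as distributions. The function $q(\cdot,x_0)$ is nonincreasing, and $u_m(t,x)=\int_0^tq(s,x)\,ds$.

**(F4)** Suppose $m_n\to m$ vaguely on $I$, where the intervals $I_n$ eventually contain each compact subset of $I$. Then $A_T^n\wedge\zeta\to A_T$ almost surely. Indeed, $\Gamma^n_s\to\Gamma_s$ for $s<\zeta$, and almost surely $\Gamma$ has no interval of constancy at the level $T$.

We also have

$$\int u_m(T,x)\,m(dx)=\mathbb E\Gamma_{A_T}\le T. \tag{1}$$

**Lemma 4 (compactness).** Suppose $m_n$ calibrates $\mu_n$ at time $T$, and $\mu_n\to\mu$ in $(\mathcal P,d)$. Then a subsequence of $m_n$ converges vaguely on $I_\mu$ to a calibration of $\mu$.

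*Proof.* By (1), the $m_n$ are eventually bounded on each compact subset of $I_\mu$. Pass to a vague limit $m$ on $I_\mu$.

At a finite endpoint $a$ of $I_\mu$, we have $\mathbb EL^a_{A^n_T}=U_{\mu_n}(a)\to0$. On $\{\zeta<\infty\}$ we have $L^{B_\zeta}_{\zeta+\varepsilon}>0$ almost surely. Therefore $\mathbb P(A_T^n>\zeta+\varepsilon)\to0$, and (F4) gives $A^n_T\to A_T$ in probability.

Fatou's lemma gives $u_m(T,\cdot)\le U_\mu$. So $A_T<\infty$, and $B_{A_T}$ has law $\lim\mu_n=\mu$. Now (F1) gives $u_m(T,\cdot)=U_\mu$. ∎

**Lemma 5 (monotonicity).** If $m$ has full support, then $\lambda(x)=q(T,x)/u_m(T,x)$ is nondecreasing as $x$ moves away from $x_0$ in either direction.

*Proof.* We use the path-switching argument of Karlin and McGregor [KM]. Write $u=u_m$, and put $\ell(t)=u(t^+,x_0)$ for $t\in[-\infty,\infty)$. By (F3), $\ell$ is concave on $[0,\infty)$, hence log-concave on $\mathbb R$. Symmetry and the strong Markov property give $u(t,x)=\mathbb E\,\ell(t-H_x)$, where $H_x$ is the hitting time of $x_0$ from $x$.

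Run independent copies of the diffusion from $x$ and $y$, where $x_0\le x<y$. For $t<T$,

$$u(T,y)u(t,x)-u(T,x)u(t,y)=\mathbb E\big[\ell(T-H_y)\ell(t-H_x)-\ell(T-H_x)\ell(t-H_y)\big].$$

On the event that the copies meet in $I$ before either hits $x_0$, the pair $(H_x,H_y)$ is exchangeable. That event contributes zero. Off that event $H_x\le H_y$, and the integrand is nonnegative by log-concavity.

Divide by $T-t$ and let $t\uparrow T$ to obtain $\lambda(y)\ge\lambda(x)$. The argument to the left of $x_0$ is the same. ∎

## 3. Finite chains

Consider a chain on $\{0,\dots,n+1\}$, started at $1$ and absorbed at $0$ and $n+1$. At $i\in\{1,\dots,n\}$ it waits an exponential time of mean $\tau_i$. It then moves up with probability $p_i\in(0,1]$, and down otherwise.

Let $P$ be the jump matrix restricted to $\{1,\dots,n\}$. Put $D_\tau=\operatorname{diag}(\tau)$ and $Q=D_\tau^{-1}(P-\mathrm{Id})$. The probabilities of the interior states at time $T$ form the vector

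$$G_p(\tau)=e_1^\top e^{TQ}.$$

For any square matrix $H$, define

$$K(H,T)_{ij}=\frac{\partial (e^{TH})_{1i}}{\partial H_{jj}}=\int_0^T(e^{sH})_{1j}(e^{(T-s)H})_{ji}\,ds.$$

The sign of $\det K(H,T)$ is unchanged if we add a multiple of the identity to $H$, or conjugate $H$ by a positive diagonal matrix. It is also unchanged under $(H,T)\mapsto(cH,T/c)$ for $c>0$.

**Lemma 6.** The determinants of $DG_p(\tau)$ and $K(Q,T)$ have the same sign.

*Proof.* Put $g=\int_0^Te_1^\top e^{tQ}D_\tau^{-1}dt$, so that $G_p=e_1^\top-g(\mathrm{Id}-P)$. The Laplace transform of $g$ in $T$ is

$$z^{-1}e_1^\top(zD_\tau+\mathrm{Id}-P)^{-1}.$$

Differentiating in $\tau_j$ and inverting the transform gives $\partial g_i/\partial\tau_j=-K_{ij}/(\tau_i\tau_j)$. Thus $DG_p=(\mathrm{Id}-P)^\top D_\tau^{-1}KD_\tau^{-1}$. Finally, $\det(\mathrm{Id}-P)>0$ because $P$ has spectral radius less than one. ∎

The next lemma is the source of non-uniqueness.

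**Lemma 7 (a negative Jacobian).** There is a tridiagonal $4\times4$ matrix $H$, with positive entries next to the diagonal, such that $\det K(H,T)<0$.

*Proof.* By scaling, we may replace $T$ by a large parameter $\theta$. Put

$$V=(0,1,4,\theta^2),\qquad w=(\theta^{-2},1,4,1),$$

$$\Pi_i(z)=\prod_{j<i}(z-V_j),\qquad c_i=w_i\Pi_i(V_i)^2.$$

Define

$$H_{ii}=V_i,\qquad H_{i,i+1}=1,\qquad H_{i+1,i}=\frac{c_{i+1}}{c_i}e^{-\theta(V_{i+1}-V_i)}.$$

Call a quantity *negligible* if it is $O(\theta^Ce^{-\theta})$ for some $C$. The number $\varepsilon=\max_iH_{i+1,i}$ is negligible. All derivatives in $V$ below are taken with the off-diagonal entries held fixed.

*Step 1: expansion over paths.* The entry $(e^{\theta H})_{1i}$ is a sum over nearest-neighbour paths $1=\gamma_0,\dots,\gamma_r=i$. Each path contributes its weight $\prod_lH_{\gamma_l\gamma_{l+1}}$ times

$$\int_{s_0+\dots+s_r=\theta,\ s_l\ge0}e^{\sum_l s_lV_{\gamma_l}}\,ds=\sum\operatorname{Res}\frac{e^{\theta z}}{\prod_l(z-V_{\gamma_l})}. \tag{2}$$

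Among paths with maximum $k\ge i$, the shortest is $1,2,\dots,k,k-1,\dots,i$. Its weight is $(c_k/c_i)e^{-\theta(V_k-V_i)}$.

Multiply row $i$ of $K$ by $c_ie^{-\theta V_i}$. After this normalization, two kinds of terms are negligible.

- Any other path with maximum $k$ has $l\ge1$ additional downward steps and at most $6+2l$ steps. There are at most $2^{6+2l}$ such paths. Each weight has an extra factor of at most $\varepsilon^l$. Each first derivative of (2) in $V$ is at most $\theta^{7+2l}e^{\theta V_k}$. So the sum over $l\geq 1$ is negligible.
- For the shortest path, the residues at $V_j$, $j<k$, and their first derivatives are $O(\theta^Ce^{\theta(V_k-1)})$. This holds because the $V_j$ are at least one apart.

It remains to consider the residue at $V_k$ for the shortest path, which is

$$e^{\theta V_k}\prod_{j<k}(V_k-V_j)^{-1-\mathbf 1_{j\ge i}}=e^{\theta V_k}\frac{\Pi_i(V_k)}{\Pi_k(V_k)^2}.$$

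Its logarithmic derivative in the direction $\xi\in\mathbb R^4$ is

$$\ell_{ik}(\xi)=\theta\xi_k+\sum_{j<k}(1+\mathbf 1_{j\ge i})\frac{\xi_j-\xi_k}{V_k-V_j}.$$

So, up to negligible errors, the normalized rows of $K$ are the linear forms

$$r_i=\sum_{k\ge i}w_k\Pi_i(V_k)\,\ell_{ik}.$$

*Step 2: the determinant.* Divide $r_4$ by $\Pi_4(V_4)$, which leaves $\ell_{44}$. Subtract $\Pi_i(V_4)\ell_{44}$ from $r_i$ for $i\le3$. The four rows become

$$\begin{aligned}
&\theta^{-2}\ell_{11}+\ell_{12}+4\ell_{13}+\sum_{j=1}^3\frac{\xi_j-\xi_4}{\theta^2-V_j},\\
&\ell_{22}+16\ell_{23}+\theta^2\sum_{j=2}^3\frac{\xi_j-\xi_4}{\theta^2-V_j},\\
&48\ell_{33}+\frac{\theta^2(\theta^2-1)}{\theta^2-4}(\xi_3-\xi_4),\\
&\ell_{44}.
\end{aligned}$$

Divide columns $2,3,4$ by $\theta$, and then divide row $3$ by $\theta$. The errors remain negligible. As $\theta\to\infty$, the matrix converges to

$$\begin{pmatrix}4&1&4&0\\5&1&16&0\\0&0&1&-1\\0&0&0&1\end{pmatrix},$$

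whose determinant is $-1$. All our operations preserved the sign of the determinant. ∎

Call a preimage *regular* if the derivative there is invertible.

**Proposition 8.** For $n=4k$, there is $p\in(0,1]^n$ with $p_1=1$ such that some value of $G_p$ has at least $3^k$ regular preimages.

*Proof. Step 1: the degree is one.* Let $n=4$ and $p_1=1$. Then $G_p$ maps $(0,\infty)^4$ into the open simplex $\Delta=\{\pi:\pi_i>0,\ \sum\pi_i<1\}$. The chain visits every interior state before absorption, so

$$\sum_jG_p(\tau)_j\ge e^{-T/\tau_i}\quad\text{for each }i. \tag{3}$$

We claim that $G_p$ is proper, uniformly for $p$ in compact subsets of $\{1\}\times(0,1]^3$. Let $p$ converge in such a set, and let $\tau$ converge to a boundary point of $[0,\infty]^4$.

If some $\tau_i\to\infty$, then (3) shows that $G_p(\tau)\to\partial\Delta$. Otherwise some $\tau_i\to0$. The number of jumps is tight, and the sojourns at $i$ tend to zero. Given the sequence of states, each jump time converges in law to zero or to a sum of exponential variables, so its limit has no atom at $T$. Hence $G_p(\tau)_i\to0$. This proves the claim.

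The degree of $G_p$ therefore equals the degree for $p=(1,1,1,1)$. For that $p$, the coordinate $\pi_i$ depends only on $\tau_1,\dots,\tau_i$. As $\tau_i$ runs over $(0,\infty)$, it increases with positive derivative from $0$ to $1-\sum_{j<i}\pi_j$. So the degree is $1$.

*Step 2: three preimages.* Take $H$ from Lemma 7. For large $M$, the vector $h=(M-H)^{-1}e_4$ is positive. Put

$$Q=\operatorname{diag}(h)^{-1}(H-M)\operatorname{diag}(h).$$

Its first three row sums vanish, and the fourth is negative. So $Q$ is the matrix of a chain with parameters $(p^M,\tau^M)$, where $p_1^M=1$ and $\tau^M_i=1/(M-H_{ii})$.

By Lemma 6, $\det DG_{p^M}(\tau^M)<0$. By the inverse function theorem and Sard's theorem, there is a regular value $\pi^M$, within $1/M$ of $G_{p^M}(\tau^M)$, that has a preimage with negative Jacobian. Since the degree is $1$, it has at least three preimages.

Let $M\to\infty$. Then $\tau^M\to0$, and

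$$p^M_{i-1}(1-p^M_i)=H_{i-1,i}H_{i,i-1}\tau^M_{i-1}\tau^M_i\to0.$$

Hence $p^M\to(1,1,1,1)$ and $\pi^M\to0$. By (3), all preimages of $\pi^M$ tend to zero. So the absorption times of the three corresponding chains tend to zero in probability.

*Step 3: concatenation.* Suppose $p'_1=1$ and a value $\pi'$ of $G_{p'}$ has $N$ regular preimages. Consider the chain with parameters $(p^M,p')$. It never returns from the second block of states to the first. Its map is therefore

$$(\tau,\tau')\mapsto\Big(G_{p^M}(\tau),\ \mathbb E\big[G^{T-\eta}_{p'}(\tau');\ \eta\le T\big]\Big).$$

Here $\eta$ is the exit time from the first block, and the superscript is the time horizon.

At each of the three preimages $\tau$ of $\pi^M$, the second component converges to $G_{p'}$ locally in $C^1$ as $M\to\infty$. For large $M$ it thus takes the value $\pi'$ at $N$ regular points. The full Jacobian is block triangular, so $(\pi^M,\pi')$ has $3N$ regular preimages. Induction on $k$ completes the proof. ∎

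## 4. Proof of Theorem 1

### Martingale chains

Regular preimages persist under small changes of $p$. We may therefore perturb Proposition 8 so that first $p_2,\dots,p_n<1$, and then $p_1<1$ is arbitrarily close to $1$. Define $\alpha=y_0<\dots<y_{n+1}=\beta$ by

$$p_i=\frac{y_i-y_{i-1}}{y_{i+1}-y_{i-1}}.$$

As $p_1\uparrow1$ we have $y_1\to\beta$, so we may assume $x_0\le y_1$.

The speed measure $m_b=\sum_{i=1}^nb_i\delta_{y_i}$ on $(\alpha,\beta)$ gives the chain of §3 with

$$\tau_i=2b_i\frac{(y_i-y_{i-1})(y_{i+1}-y_i)}{y_{i+1}-y_{i-1}},\qquad \mathbb P(X_T=y_i)=\frac{x_0-\alpha}{y_1-\alpha}\,G_p(\tau)_i.$$

The vector $(u_{m_b}(T,y_i))_{i=1}^n$ is an invertible affine function of these probabilities. We obtain a law $\mu^*$ on $\{y_0,\dots,y_{n+1}\}$ with $3^k$ calibrations $m_{b^*}$. At each of them, the map $b\mapsto(u_{m_b}(T,y_i))_i$ has invertible derivative.

### Persistence

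Fix one such $b^*$. Choose a closed ball $\Omega\subset(0,\infty)^n$ centred at $b^*$ that contains no other $b$ for which $m_b$ calibrates $\mu^*$. Choose nonnegative $\varphi_i\in C_c(\alpha,\beta)$ with $\varphi_i(y_j)=\delta_{ij}$, and put $\Lambda(m)=(\int\varphi_i\,dm)_{i=1}^n$.

We prove that every $\mu$ close to $\mu^*$ has a calibration with $\Lambda(m)\in\Omega$. Taking disjoint balls around the $3^k$ points then proves the theorem.

*Step 1: no calibrations on the boundary.* By (F2), every calibration of $\mu^*$ has the form $m_b$. So none satisfies $\Lambda(m)\in\partial\Omega$. By Lemma 4, there is $\delta>0$ such that, whenever $d(\nu,\mu^*)<\delta$,

$$\bigcup_i\operatorname{supp}\varphi_i\subset I_\nu,\quad\text{and no calibration }m\text{ of }\nu\text{ has }\Lambda(m)\in\partial\Omega. \tag{4}$$

Let $d(\mu,\mu^*)<\delta$. Finitely supported laws are dense in $\mathcal P$, and $\Omega$ is closed. By Lemma 4 again, it suffices to treat finitely supported $\mu$.

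*Step 2: a fixed point problem.* Write $\operatorname{supp}\mu\cup\operatorname{supp}\mu^*=\{z_0<\dots<z_{r+1}\}$. To $v\in[0,1]^r$ associate the masses $v_j/(1-v_j)\in[0,\infty]$ at $z_j$. The process is absorbed at $z_0$, at $z_{r+1}$, and at each infinite mass.

Let $u_v$ be the resulting function $u(T,\cdot)$. The law of $X_T$ depends continuously on $v$ in the closed cube [EHJT, Lemma 4.1], and hence so does $u_v$. For $\nu\in\mathcal P$ supported on the grid, put

$$e=u_v-U_\nu,\qquad \Theta_\nu(v)_j=\min\{1,\max\{0,v_j+e(z_j)\}\}.$$

The function $e$ is piecewise linear and vanishes at $z_0$ and $z_{r+1}$. It satisfies $e''=2(\operatorname{Law}(X_T)-\nu)$.

Let $v$ be a fixed point of $\Theta_\nu$. If $e(z_j)>0$, then $v_j=1$. This gives $u_v(z_j)=0$, a contradiction. So $e\le0$. If $e(z_j)<0$, then $v_j=0$, so $X_T$ has no atom at $z_j$. Thus $e$ is concave on each component of $\{e<0\}$ and vanishes at its ends, which is impossible.

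Hence $e=0$, and the restriction of the measure to $I_\nu$ calibrates $\nu$.

*Step 3: the index.* Let $O=\{v:\Lambda(v)\in\operatorname{int}\Omega\}$, a relatively open subset of the cube. We use the fixed point index for maps of compact convex sets [GD]. By (4), the homotopy $\Theta_{(1-s)\mu+s\mu^*}$ has no fixed points on $\partial O$. So $\Theta_\mu$ and $\Theta_{\mu^*}$ have the same index on $O$.

Define

$$\Theta'(v)_j=\begin{cases}\Theta_{\mu^*}(v)_j,&z_j\in\{y_1,\dots,y_n\},\\1,&z_j\notin(\alpha,\beta),\\0,&\text{otherwise.}\end{cases}$$

Let $v$ be a fixed point of $(1-s)\Theta_{\mu^*}+s\Theta'$ with $s>0$, and put $e=u_v-U_{\mu^*}$.

- If $z_j\notin(\alpha,\beta)$, then $e(z_j)\ge0$, which forces $v_j=1$. Therefore $e=0$ outside $(\alpha,\beta)$.
- As in Step 2, $e(y_i)\le0$. Since $e$ is convex between consecutive $y_i$, we get $e\le0$ everywhere. This forces $v_j=0$ in the third case of the definition.

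So $v$ is also fixed by $\Theta_{\mu^*}$, and $v\notin\partial O$. Hence $\Theta'$ has the same index on $O$.

The map $\Theta'$ takes values in the face of the cube corresponding to the measures $m_b$. Its index equals that of its restriction to this face. The restriction has $b^*$ as its only fixed point in $O$. That point is interior to the face and non-degenerate, so the index is $\pm1$. Therefore $\Theta_\mu$ has a fixed point in $O$. ∎

## 5. Proof of Theorem 2

Apply Theorem 1 with $\alpha>0$ and $3^k\ge N$. Let $\mu$ be the law of $\xi e^{\varepsilon Z-\varepsilon^2/2}$, where $\xi\sim\mu^*$ and $Z$ is an independent standard normal variable. For small $\varepsilon$, the law $\mu$ has at least $N$ calibrations. We show that *every* calibration $m$ of $\mu$ has the required form.

**Smoothness.** Let $\psi$ be the density of $\mu$. By (F2) and (F3), $q(T,x)\,m(dx)=\psi(x)\,dx$. Thus $m=dx/(x^2\sigma(x)^2)$, where

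$$\sigma(x)^2=\frac{q(T,x)}{x^2\psi(x)}=\lambda(x)\frac{U_\mu(x)}{x^2\psi(x)}. \tag{5}$$

So $\sigma$ is positive and continuous. If $\sigma\in C^r$, the equations in (F3) show that all $\partial_t^jq(T,\cdot)$ belong to $C^{r+2}$. Then $\sigma\in C^{r+2}$ by (5). Hence $\sigma$ is smooth.

**Tail estimates.** Fix either sign. Write $\hat\sigma(s)=\sigma(e^{\pm s})$ and

$$h(s)=\mathbb P(\pm\log X_t\ge s\text{ for some }t\le T).$$

The function $U_\mu$ is twice the out-of-the-money option price. Gaussian tail asymptotics give $U_\mu(x)/(x^2\psi(x))\asymp|\log x|^{-2}$ as $|\log x|\to\infty$. By (5) and Lemma 5, there are $C_0$ and $s_0$ such that

$$s\hat\sigma(s)\le C_0\,s'\hat\sigma(s'),\qquad s_0\le s\le s'. \tag{6}$$

There are also $c,C>0$ such that, for large $s$,

$$e^{-Cs^2}\le h(s)\le e^{-cs^2}. \tag{7}$$

The lower bound follows from $X_T\sim\mu$. The upper bound is Doob's inequality, applied to $(X_t-e^s/2)^+$ or to $(2e^{-s}-X_t)^+$.

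Finally, $\log X$ is the process $Y_v=\log x_0+W_v-v/2$ run on the clock $v=\int_0^t\sigma(X_r)^2dr$, where $W$ is a Brownian motion.

**Lower bound on $\sigma$.** Put $a=2C_0\hat\sigma(s)$. For large $s$, (6) gives $\hat\sigma\le a$ on $[s/2,s]$. To reach $s$ by time $T$, the process $\pm\log X$ must hit $3s/4$ and then leave $(s/2,s)$. This exit uses at most $a^2T$ units of the clock $v$. If $a\le1$ and $s\ge4T$, it follows that

$$h(s)\le\mathbb P\Big(\sup_{v\le a^2T}|W_v|\ge s/8\Big)\le2e^{-s^2/(128a^2T)}.$$

Comparison with (7) bounds $a$ from below, uniformly for large $s$. This applies to both tails, so $\sigma\ge c_0>0$ on $(0,\infty)$.

**Upper bound on $\sigma$.** Fix $R>1$, and suppose $\hat\sigma(s)^2\ge2C_0^2R^4/T$ for some large $s$. By (6), $\hat\sigma^2\ge2R^2/T$ on $[s,Rs]$.

Consider the piecewise linear path that goes from $\log x_0$ to $\pm(s+1)$ in time $c_0^2T/2$, and then to $\pm(Rs+1)$ in time $R^2$. Suppose $Y$ stays within distance $1$ of this path. The first leg takes real time at most $T/2$, since $\sigma\ge c_0$. The second leg, until $\pm Y$ hits $Rs$, also takes real time at most $T/2$.

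The Cameron–Martin formula and Jensen's inequality give

$$\mathbb P(\|W-g\|_\infty<1)\ge e^{-\frac12\int\dot g^2}\,\mathbb P(\|W\|_\infty<1)$$

for piecewise linear $g$ with $g(0)=0$. On the second leg, the integral of the squared slope is $(R-1)^2s^2/R^2\le s^2$. Therefore

$$h(s)\ge c_Re^{-C_1s^2},$$

where $c_R>0$ and $C_1$ does not depend on $R$ or $s$. The same event also forces $\pm\log X$ to reach $Rs$ by time $T$, so in fact

$$c_Re^{-C_1s^2}\le h(Rs)\le e^{-cR^2s^2}.$$

Choose $R$ with $cR^2>C_1$. The last display then fails for all large $s$. Hence $\sigma$ is bounded. ∎

## 6. Proof of Theorem 3

### Analyticity

Suppose $m$ has a bounded positive density on $(0,1)$, also denoted by $m$. Then

$$q(t,\cdot)=\frac1{2\pi i}\int_\gamma e^{zt}\big(zm-\tfrac12\partial_x^2\big)^{-1}\delta_{x_0}\,dz, \tag{8}$$

with Dirichlet boundary conditions. The contour $\gamma$ consists of the rays $\arg z=\pm2\pi/3$.

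Allow $m$ to be complex, with $|\arg m|\le\pi/6$. On the two rays, multiply the form $\int(\frac12|v'|^2+zm|v|^2)$ by $e^{\mp5\pi i/12}$. The real part is at least $\frac12\cos(5\pi/12)\int|v'|^2$. By the Lax–Milgram lemma, the inverse in (8) is bounded from $H^{-1}$ to $H_0^1$ by an absolute constant, and it is holomorphic in $m$. In particular,

$$\|\partial_tq(t,\cdot)\|_{H^1}\le C/t^2,\qquad\text{with }C\text{ independent of }m. \tag{9}$$

For $m=e^f$, write $q=q_f$. By (8), $q_f$ and its time derivatives are jointly real-analytic in $(t,f)\in(0,\infty)\times\mathcal X$, with values in $H^1_0$. Since $q_f''=2e^f\partial_tq_f$, the map $q_f$ is also analytic with values in

$$E=\{v\in C^2[0,1]:v(0)=v(1)=0\}.$$

If a law $\mu\in\mathcal P$ on $[0,1]$ has atoms at both endpoints, then

$$U_\mu\ge2\min(\mu\{0\},\mu\{1\})\,\rho. \tag{10}$$

This applies to the law of $X^f_t$. Lemma 5 then shows that $q_f(t,\cdot)/\rho$ is positive on $[0,1]$. Hence

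$$\Phi_t(f)=f+\log\big(q_f(t,\cdot)/\rho\big)$$

is analytic in $(t,f)$. Division by $\rho$ is a compact map from $E$ to $\mathcal X$. So $D\Phi_t(f)$ is the identity plus a compact operator.

### Properness

Let $\mathcal Y$ be the open set of $g\in\mathcal X$ with

$$\int_0^1 x\rho e^g\,dx<x_0,\qquad\int_0^1(1-x)\rho e^g\,dx<1-x_0.$$

Each $g\in\mathcal Y$ determines a unique law $\mu_g\in\mathcal P$ on $[0,1]$ with density $\rho e^g$ on $(0,1)$. This law has atoms at $0$ and $1$. The map $\Phi_T$ takes values in $\mathcal Y$.

**Lemma 9.** Every calibration of $\mu_g$ has the form $e^fdx$ with $f\in\mathcal X$. The map $\Phi_T:\mathcal X\to\mathcal Y$ is proper.

*Proof.* All constants below are uniform for $g$ in a compact subset of $\mathcal Y$. By (F2) and (F3), a calibration has density $m=\rho e^g/q(T,\cdot)$.

Let $J=[1/3,2/3]$. By (1) and (10), $m(J)\le C$. Therefore

$$q(T,x_0)\ge q(2T,x_0)=\int q(T,x)^2\,m(dx)\ge\frac{\mu_g(J)^2}{m(J)}\ge c.$$

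Lemma 5 and (10) give $q(T,\cdot)\ge c\rho$. Hence $m\le C$.

By (9), $q''=2m\,\partial_tq$ is now bounded at time $T$. So $q(T,\cdot)/\rho$ is bounded in Lipschitz norm, and it is bounded below. Thus $f=g-\log(q(T,\cdot)/\rho)$ ranges over a relatively compact subset of $\mathcal X$. ∎

### Proof of (a)

We first prove non-degeneracy at the endpoint $t=\infty$. Let $\kappa(f)$ be the lowest Dirichlet eigenvalue of $-\frac12\phi''=\kappa e^f\phi$. Normalize $\phi$ in $L^2(e^fdx)$, and put $v_f=\phi(x_0)\phi$. The eigenvalue is simple, so $\kappa(f)$ and $v_f\in E$ are analytic in $f$. Also $v_f/\rho>0$ on $[0,1]$.

Shift the contour in (8) to the left, past the first pole. This gives

$$q_f(t,\cdot)=e^{-\kappa(f)t}\big(v_f+O(e^{-ct})\big)\quad\text{in }E,$$

uniformly on a complex neighbourhood of the given $f$. Put $F(f)=f+\log(v_f/\rho)$. By Cauchy's estimates,

$$D\Phi_t(f)h=-t\,D\kappa(f)h+DF(f)h+O(e^{-ct})\|h\|.$$

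Suppose $D\Phi_{t_n}(f)h_n=0$, with $\|h_n\|=1$ and $t_n\to\infty$. The scalars $t_nD\kappa(f)h_n$ are then bounded. Since $DF(f)$ is the identity plus a compact operator, a subsequence of $h_n$ converges to some $h$. The limit satisfies

$$\|h\|=1,\qquad D\kappa(f)h=0,\qquad DF(f)h=a$$

for a constant $a$.

Let $\dot v$ be the derivative of $v=v_f$ in the direction $h$. The last equation says $hv+\dot v=av$. Differentiating the eigenvalue equation gives

$$-\tfrac12\dot v''=\kappa e^f(hv+\dot v)=-\tfrac12av''.$$

The boundary conditions give $\dot v=av$. Hence $h=0$, a contradiction.

So $D\Phi_t(f)$ is injective, and therefore invertible, for large $t$. By the analytic Fredholm theorem, it is invertible outside a discrete subset of $(0,\infty)$. ∎

### Proof of (b)

Time scaling gives $\Phi_T(f+c)=\Phi_{Te^{-c}}(f)$ for constants $c$. By (a), the regular points of $\Phi_T$ are therefore dense.

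By the Sard–Smale theorem [S], the regular values of a smooth Fredholm map between separable Banach spaces are dense. By Lemma 9, the regular values of $\Phi_T$ also form an open subset of $\mathcal Y$.

Let $\mathcal O_T$ be their preimage. It is open. It is dense because $\Phi_T$ is a local diffeomorphism at each regular point. For $f\in\mathcal O_T$, the fibre through $f$ is compact and discrete, hence finite. By Lemma 9, this fibre contains all calibrations. ∎

### Proof of (c)

By properness and the inverse function theorem, each point of $\mathcal O_{T_1}$ is the centre of a ball $\mathcal V$ on which the fibres of $\Phi_{T_1}$ have the form

$$\{f,\Psi_1(f),\dots,\Psi_r(f)\}.$$

Here $r\ge0$, each $\Psi_j:\mathcal V\to\mathcal X$ is analytic, and $\Psi_j(f)\ne f$. By the chain rule, $D\Psi_j$ is the identity plus a compact operator.

It suffices to show that $\Phi_{T_2}\circ\Psi_j\not\equiv\Phi_{T_2}$ on $\mathcal V$. Analyticity then makes each coincidence set closed and nowhere dense in $\mathcal V$, and (c) follows.

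Suppose instead that the identity holds for $\Psi=\Psi_j$. Write $\tilde f=\Psi(f)$, $q_i=q_f(T_i,\cdot)$ and $\tilde q_i=q_{\tilde f}(T_i,\cdot)$. Equality of the laws gives

$$\tilde q_i=\chi q_i\quad(i=1,2),\qquad\text{where }\chi=e^{f-\tilde f}. \tag{11}$$

In particular, $\chi\in C^2(0,1)$.

*Step 1: compare derivatives modulo compact operators.* Fix a compact interval $J\subset(0,1)$. Define $\mathcal N(f)=(\log(q_1/q_2))''\in C(J)$. By (11), $\mathcal N\circ\Psi=\mathcal N$ on $\mathcal V$. The equation for $q$ gives

$$\mathcal N(f)=2e^f\Big(\frac{\partial_tq_1}{q_1}-\frac{\partial_tq_2}{q_2}\Big)-\Big(\frac{q_1'}{q_1}\Big)^2+\Big(\frac{q_2'}{q_2}\Big)^2.$$

Each quotient is analytic in $f$ with values in $H^1(J)$, which embeds compactly in $C(J)$. So, up to a compact operator, $D\mathcal N(f)$ is multiplication by

$$\omega_f=\frac{q_1''}{q_1}-\frac{q_2''}{q_2}.$$

Differentiating $\mathcal N\circ\Psi=\mathcal N$ shows that multiplication by $\omega_{\tilde f}-\omega_f$ is compact from $\mathcal X$ to $C(J)$. The multiplier must therefore vanish on $J$. Since $J$ is arbitrary, (11) gives

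$$0=\omega_{\tilde f}-\omega_f=2\,\frac{\chi'}{\chi}\,\Big(\log\frac{q_1}{q_2}\Big)'\quad\text{on }(0,1). \tag{12}$$

*Step 2: continue analytically to $t=0$.* We claim that $q_1/q_2$ is not constant on any interval. Suppose $q_1=cq_2$ on an open interval $J'$ whose closure avoids $x_0$. Here $c>0$.

The equations $\partial_t^{j+1}q_f=\frac12e^{-f}\partial_x^2\partial_t^jq_f$ show that all time derivatives satisfy the same relation on $J'$. By analyticity in time,

$$q_f(t,x)=c\,q_f(t+T_2-T_1,x)\qquad(t>0,\ x\in J').$$

Integrate over $J'$ against $e^fdx$, and let $t\downarrow0$. This gives $0=c\,\mathbb P(X^f_{T_2-T_1}\in J')$, which contradicts (F2).

*Step 3: conclusion.* By (12) and Step 2, $\chi'$ vanishes on a dense set, hence everywhere. So $\tilde f=f+c$ for a constant $c$. Then $X^f$ has the same law at the times $T_1$ and $T_1e^{-c}$. Since $u(t,x_0)$ is strictly increasing in $t$, we get $c=0$. This contradicts $\Psi(f)\ne f$. ∎

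### Proof of (d)

Apply Theorem 1 with $(\alpha,\beta)=(0,1)$ and $3^k\ge N$. The set of $f$ with $d(\operatorname{Law}(X^f_T),\mu^*)<\delta$ is open. To see that it is nonempty, approximate an atomic calibration of $\mu^*$ vaguely by measures $e^fdx$ and apply (F4).

For each $f$ in this set, the law of $X_T^f$ has at least $N$ calibrations. By Lemma 9, all have the form $e^{\tilde f}dx$ with $\tilde f\in\mathcal X$. ∎
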